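\documentclass{amsart}
\usepackage{amsfonts}

\begin{document}

\title{A short derivation of Lax matrices from Yang-Baxter maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.} The Suris-Veselov theorem on Lax matrices
is proved, in both its effective and projective forms, by two lines
of equalities. This condenses the known argument but does not
replace its idea, which is shown to be unavoidable. A new
simplification is obtained at the next step: a single determinant
argument removes the scalar factor in all three examples of Suris
and Veselov.}

\bigskip

\subsection*{Introduction}

Yang-Baxter maps go back to a question of Drinfeld \cite{D}. Their
Lax matrices are of interest because they supply integrals of the
associated dynamics \cite{V}. In 2003 Suris and Veselov \cite{SV}
noticed that if a map is expressed through an action of $GL_N$,
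then the matrices in that expression are already Lax matrices.
Their proof, modelled on \cite{BS,N} and repeated in \cite{V2},
follows the fields along the edges of a cube. The mechanism had
appeared earlier in the work of Etingof, Schedler and Soloviev
\cite[Section 2.1]{ESS}, who read the components of the braid
relation as statements about actions of the structure group.

This note proves the full theorem without the cube, without naming
its intermediate fields, and without a separate projective case.
The gain is in presentation only: we have not found a proof simpler
in substance than the comparison of components in \cite{ESS,SV},
and we explain why that comparison cannot be bypassed.

There is more to be gained in the applications. In all three
examples of \cite{SV} the action is projective, so the Lax relation
comes with an unknown scalar. That it equals $1$ is settled there
case by case, by reference to a re-factorization problem or to a
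direct check. We replace these verifications by one criterion,
which can be applied without multiplying Lax matrices.

\subsection*{From the Yang-Baxter relation to the Lax relation}

Consider a set $X$ and a family of maps
$R(\lambda,\mu):(x,y)\mapsto(\tilde x,\tilde y)$ of $X^2$ to
itself, where $\lambda,\mu\in{\bf C}$. Give each factor of $X^3$ a
parameter, and let $R_{ij}$ apply $R$ to the factors $i,j$ with
their parameters. The family is a {\it Yang-Baxter map} if
\begin{equation}\label{YB}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}
\end{equation}
for all values of the three parameters. For a function $A$ on
$X\times{\bf C}^2$ we abbreviate
\[
A_x=A(x,\lambda,\zeta),\quad A_y=A(y,\mu,\zeta),\quad
A_{\tilde x}=A(\tilde x,\lambda,\zeta),\quad
A_{\tilde y}=A(\tilde y,\mu,\zeta).
\]
A matrix function $A$ is a {\it projective Lax matrix} for $R$ if
\begin{equation}\label{Lax}
A_xA_y=c\,A_{\tilde y}A_{\tilde x}
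\end{equation}
with a nonzero scalar $c=c(x,y,\lambda,\mu,\zeta)$. It is a
{\it Lax matrix} if $c=1$.

Let $GL_N$ act on $X$ by $z\mapsto g[z]$, and write $g\sim h$ if
$g[z]=h[z]$ for all $z$. The action is {\it effective} if $\sim$ is
equality, and {\it projective} if $\sim$ is proportionality.

\medskip\noindent
{\bf Theorem} (Suris and Veselov). {\it Let a Yang-Baxter map be
given by
\begin{equation}\label{map}
\tilde x=B(y,\mu,\lambda)[x],\qquad
\tilde y=A(x,\lambda,\mu)[y],
\end{equation}
where $A$ and $B$ take values in $GL_N$. Then
\begin{equation}\label{main}
A_xA_y\sim A_{\tilde y}A_{\tilde x},\qquad
B_yB_x\sim B_{\tilde x}B_{\tilde y}.
\end{equation}
Thus $A$ and $B^{\rm T}$ are Lax matrices if the action is
effective, and projective Lax matrices if it is projective.}

\medskip\noindent
{\it Proof.} Let $\pi_k$ be the $k$-th coordinate on $X^3$. For any
$z\in X$, taken with the parameter $\zeta$,
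\begin{align}
A_xA_y[z]&=\pi_3R_{12}R_{13}R_{23}(x,y,z)
 =\pi_3R_{23}R_{13}(\tilde x,\tilde y,z)
 =A_{\tilde y}A_{\tilde x}[z],\label{lineA}\\
B_yB_x[z]&=\pi_1R_{23}R_{13}R_{12}(z,x,y)
 =\pi_1R_{12}R_{13}(z,\tilde x,\tilde y)
 =B_{\tilde x}B_{\tilde y}[z].\label{lineB}
\end{align}
The middle equalities are (\ref{YB}). The outer ones are
(\ref{map}), since $z$ meets each of the other two entries of the
triple once, before that entry has been changed. \qed

\medskip
The Yang-Baxter relation cannot be used more sparingly, in the
following sense.

\medskip
{\it For an arbitrary map of the form {\rm(\ref{map})}, the two
identities {\rm(\ref{main})} are equivalent to the third and to the
first coordinate of {\rm(\ref{YB})}, respectively. Neither identity
follows from the other two coordinates, even for an effective
action.}

\medskip
The equivalence holds because the outer equalities in
(\ref{lineA}), (\ref{lineB}) do not use (\ref{YB}). It is
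essentially contained in \cite{ESS}; see also \cite{KKN}. For the
second assertion, let $X=GL_N$ with the action by left
multiplication. If $R(x,y)=(x,xy)$, that is $A_x=x$ and $B=I$, the
two sides of (\ref{YB}) send $(x,y,z)$ to $(x,xy,xyz)$ and
$(x,xy,xyxz)$. Only the third coordinate fails. If $R(x,y)=(yx,y)$,
they give $(zyzx,zy,z)$ and $(zyx,zy,z)$, and only the first
coordinate fails.

We turn to the scalar $c$. The maps in the examples have poles, so
from now on $X$ is an irreducible complex variety, the map
$(x,\lambda,y,\mu)\mapsto(\tilde x,\lambda,\tilde y,\mu)$ is
birational, and identities are understood at generic points. We
write $R(\lambda,\lambda)=P$ if this map is defined at generic
points of the hypersurface $\lambda=\mu$ and
$(\tilde x,\tilde y)=(y,x)$ there. This is the familiar regularity
condition for $R$-matrices. No action on $X$ itself will be needed.

\medskip\noindent
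{\bf Criterion.} {\it Let $R$ be a birational Yang-Baxter map and
$\phi:X\to{\bf CP}^{N-1}$ a morphism with dense image. Suppose that
\begin{equation}\label{phi}
\phi(\tilde y)=A(x,\lambda,\mu)[\phi(y)]
\end{equation}
for a rational $N\times N$ matrix function $A$ with
$\det A\not\equiv0$. Then $A$ is a projective Lax matrix. If
moreover $R(\lambda,\lambda)=P$ and $\det A(x,\lambda,\zeta)$ does
not depend on $x$, then $A$ is a Lax matrix.}

\medskip\noindent
{\it Proof.} The maps $R_{ij}$ are birational, so at a generic
point we may repeat (\ref{lineA}) with $\phi\circ\pi_3$ in place of
$\pi_3$. This gives
$A_xA_y[\phi(z)]=A_{\tilde y}A_{\tilde x}[\phi(z)]$. Projective
transformations which agree on a dense set coincide, whence
(\ref{Lax}). The factor $c$ is a ratio of matrix entries, and so a
rational function on the irreducible variety $X^2\times{\bf C}^3$.

Under the additional assumptions, taking determinants in
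(\ref{Lax}) gives $c^N=1$. Hence $c$ is constant, and we may
evaluate it at a generic point with $\lambda=\mu$. There
$A_{\tilde y}=A_x$ and $A_{\tilde x}=A_y$, so $c=1$. \qed

\medskip
Line (\ref{lineB}) gives the same criterion for $B^{\rm T}$ when
$\phi(\tilde x)=B(y,\mu,\lambda)[\phi(x)]$.

Determinants are a standard means of normalizing Lax pairs on
quad-graphs; see \cite[Section 2.3]{BHQK}. They leave a root of
unity undetermined, and our addition is to fix it at $\lambda=\mu$.
Some such step is necessary. On $X={\bf C}^*$ take
\[
R(x,y)=(-x,\;x^2/y),\qquad
A_x=\begin{pmatrix}0&x\\ 1/x&0\end{pmatrix},\qquad \phi(y)=(y:1).
\]
Both sides of (\ref{YB}) send $(x,y,z)$ to $(x,-x^2/y,x^2z/y^2)$,
relation (\ref{phi}) holds, and $\det A=-1$. However,
$A_xA_y={\rm diag}(x/y,y/x)$ and $\tilde y/\tilde x=-x/y$, so that
$c=-1$.

The three maps below are known to be birational and to satisfy
(\ref{YB}); see \cite{A,V}, \cite{GV} and \cite{Et}, respectively.
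As in \cite{SV}, we take this as given and deduce the Lax relation
from it. The resulting Lax matrices are known, and no new proof of
(\ref{YB}) for these maps is claimed.

\subsection*{Example 1}
{\it Adler's map.}
\medskip

On $X={\bf C}$ let
\[
\tilde x=y-\frac{\lambda-\mu}{x+y},\qquad
\tilde y=x+\frac{\lambda-\mu}{x+y}
        =\frac{xy+x^2+\lambda-\mu}{y+x}.
\]
The last fraction is (\ref{phi}) with $\phi(y)=(y:1)$ and
\[
A(x,\lambda,\zeta)=
\begin{pmatrix}x&x^2+\lambda-\zeta\\ 1&x\end{pmatrix}.
\]
Since $R(\lambda,\lambda)=P$ and $\det A=\zeta-\lambda$, this is a
Lax matrix.

\subsection*{Example 2}
{\it Matrix KdV solitons.}
\medskip

Let $X$ consist of the rank one projectors $\Pi=\xi\eta/(\eta\xi)$
in ${\bf C}^N$, $N\ge2$, where $\xi$ is a column and $\eta$ is a
row. Put
\[
A(\Pi,\lambda,\zeta)=I+\frac{2\lambda}{\zeta-\lambda}\,\Pi .
\]
The collision map $(\Pi_1,\Pi_2)\mapsto(\tilde\Pi_1,\tilde\Pi_2)$
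of \cite{GV} reads
\begin{align*}
\tilde\xi_1&=A(\Pi_2,\mu,\lambda)\,\xi_1,&
\tilde\eta_1&=\eta_1A(\Pi_2,\mu,\lambda),\\
\tilde\xi_2&=A(\Pi_1,\lambda,\mu)\,\xi_2,&
\tilde\eta_2&=\eta_2A(\Pi_1,\lambda,\mu).
\end{align*}
Thus (\ref{phi}) holds with $\phi(\Pi)={\rm Im}\,\Pi$. Multiplying
the four new vectors by $\lambda-\mu$ leaves the projectors
unchanged. At a generic point with $\lambda=\mu$ these vectors then
become nonzero multiples of $\xi_2,\eta_2,\xi_1,\eta_1$, so
$R(\lambda,\lambda)=P$. Finally,
$\det A=(\zeta+\lambda)/(\zeta-\lambda)$, and $A$ is a Lax matrix.

The map $\phi$ matters here. In \cite{SV} this example is described
through the action on $X$ by conjugation. But conjugation by $A$
sends $\eta_2$ to $\eta_2A^{-1}$, which in general is not
proportional to $\eta_2A$. Looking only at the image of $\Pi$
avoids this difficulty.

\subsection*{Example 3}
{\it Geometric crystals.}
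\medskip

For $x,y\in({\bf C}^*)^n$, $n\ge2$, with indices modulo $n$, let
\[
\tilde x_j=x_j\frac{Q_j}{Q_{j-1}},\qquad
\tilde y_j=y_j\frac{Q_{j-1}}{Q_j},\qquad
Q_j=\sum_{a=1}^n\ \prod_{k=1}^{a-1}x_{j+k}\prod_{k=a+1}^ny_{j+k}.
\]
The conserved products $\lambda=x_1\cdots x_n$ and
$\mu=y_1\cdots y_n$ serve as parameters, and $x_2,\dots,x_n$ as
coordinates on $X=({\bf C}^*)^{n-1}$. For fixed $j$ put
$T_a=\prod_{k=0}^{a-1}x_{j+k}\prod_{k=a+1}^ny_{j+k}$. Then
$x_jQ_j=T_1+\dots+T_n$ and $y_jQ_{j-1}=T_0+\dots+T_{n-1}$, so
\begin{equation}\label{tel}
x_jQ_j-y_jQ_{j-1}=\lambda-\mu .
\end{equation}
The $Q_j$ do not vanish identically on $\lambda=\mu$, as one sees
by setting all coordinates equal to $1$. Hence (\ref{tel}) gives
$R(\lambda,\lambda)=P$.

Following \cite{Et,SV}, set $w_j=y_{j+1}\cdots y_n$ for
$0\le j\le n$ and $\phi(y)=(w_1:\ldots:w_n)$. The index of $w$ is
not cyclic: $w_n=1$ and $w_0=\mu$. We have
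$\tilde w_j=w_jQ_j/Q_n$, and (\ref{tel}) becomes
\[
x_j\tilde w_j-\tilde w_{j-1}=\frac{\lambda-\mu}{Q_n}\,w_j
\quad(1\le j\le n),\qquad \tilde w_0=\mu\tilde w_n .
\]
This is (\ref{phi}) with
\[
A^{-1}(x,\lambda,\zeta)=
\begin{pmatrix}
x_1&&&-\zeta\\
-1&x_2&&\\
&\ddots&\ddots&\\
&&-1&x_n
\end{pmatrix}.
\]
The displayed matrix has determinant $\lambda-\zeta$, so $A$ is
again a Lax matrix.

\begin{thebibliography}{99}

\bibitem{A} V.E. Adler, {\it Recuttings of polygons}, Funct. Anal.
Appl. {\bf 27} (1993), 141--143.

\bibitem{BS} A.I. Bobenko, Yu.B. Suris, {\it Integrable systems on
quad-graphs}, Int. Math. Res. Not. (2002), no. 11, 573--611.

\bibitem{BHQK} T. Bridgman, W. Hereman, G.R.W. Quispel, P.H. van
der Kamp, {\it Symbolic computation of Lax pairs of partial
difference equations using consistency around the cube},
arXiv:1308.5473.

\bibitem{D} V.G. Drinfeld, {\it On some unsolved problems in
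quantum group theory}, Lecture Notes in Math. {\bf 1510} (1992),
1--8.

\bibitem{Et} P. Etingof, {\it Geometric crystals and
set-theoretical solutions to the quantum Yang-Baxter equation},
arXiv:math/0112278.

\bibitem{ESS} P. Etingof, T. Schedler, A. Soloviev,
{\it Set-theoretical solutions to the quantum Yang-Baxter
equation}, Duke Math. J. {\bf 100} (1999), 169--209.

\bibitem{GV} V.M. Goncharenko, A.P. Veselov, {\it Yang-Baxter maps
and matrix solitons}, arXiv:math-ph/0303032.

\bibitem{KKN} P. Kassotakis, T.E. Kouloukas, M. Nieszporski,
{\it On refactorization problems and rational Lax matrices of
quadrirational Yang-Baxter maps}, arXiv:2501.15344.

\bibitem{N} F.W. Nijhoff, {\it Lax pair for the Adler (lattice
Krichever-Novikov) system}, Phys. Lett. A {\bf 297} (2002), 49--58.

\bibitem{SV} Yu.B. Suris, A.P. Veselov, {\it Lax matrices for
Yang-Baxter maps}, arXiv:math/0304122.

\bibitem{V} A.P. Veselov, {\it Yang-Baxter maps and integrable
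dynamics}, arXiv:math/0205335.

\bibitem{V2} A.P. Veselov, {\it Yang-Baxter maps: dynamical point
of view}, arXiv:math/0612814.

\end{thebibliography}

\end{document}
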